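\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{hyp}{Hypothesis}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dbl}{d_{\rm BL}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\divop}{div}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{A short proof of the mean-field limit for interacting particle systems on general adaptive dynamical networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider non-exchangeable agents on a dense weighted graph whose weights evolve with the agents' states and interact with one another. Ayi proved that the joint law of two states and of the weight between them converges to the solution of a Vlasov-type equation. Her proof combines an auxiliary system of McKean type with a stability theorem for the limit equation. We give a proof that needs neither. The random initial data are transported by the characteristics of the limit solution, and the result is compared with the particle system through one variance computation and one Gronwall estimate. The argument uses fewer assumptions and gives an explicit error bound. It also yields Ayi's second, deterministic, convergence theorem without appealing to a graph limit result.
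\end{abstract}

\section{Introduction}

Many models of collective behavior, and of opinion formation in particular, are large systems of differential equations in which each agent responds to an average over the others. When the agents are indistinguishable, their distribution is classically described in the limit by a Vlasov equation \cite{Dobrushin,Sznitman,Golse}. When they interact through a fixed weighted graph, each of them keeps an identity $\xi\in I:=[0,1]$, and one obtains a family of Vlasov equations coupled through a graph limit \cite{KM,JPS}.

On an adaptive network, the weights are themselves unknowns. Continuum limits for such systems were obtained in \cite{APD,Throm24}, and mean-field descriptions in \cite{GKX,Throm25,Zhou}. The model that concerns us is the one of Ayi \cite{Ayi}. Agent $i$ has a state $X_i^N\in\R^d$, the edge $(i,j)$ has a weight $W_{ij}^N\in\R$, there are no loops ($W_{ii}^N=0$), and, with $Z_{ij}^N:=(X_i^N,X_j^N,W_{ij}^N)$,
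\begin{equation}\label{eq:particles}
\left\{\begin{aligned}
\frac{d}{dt}X_i^N&=\frac1N\sum_{j=1}^N W_{ij}^N\,\phi(t,X_i^N,X_j^N),\\
\frac{d}{dt}W_{ij}^N&=\frac1{N^2}\sum_{k,l\neq i}\Lambda_{ij}(Z_{ij}^N,Z_{kl}^N),\qquad i\neq j.
\end{aligned}\right.
\end{equation}
Here $\Lambda_{ij}(z,\tilde z):=N^2\int_{I_i^N\times I_j^N}\Lambda(e,z,\tilde z)\,de$ and $I_i^N:=[\frac{i-1}N,\frac iN)$. Throughout, $e=(\xi,\zeta)\in I^2$ is the label of an edge and $z=(x,y,w)\in\cZ:=\R^d\times\R^d\times\R$ is its state.

The main theorem of \cite{Ayi} (Theorem 7 there) applies when the initial data are independent and $\Lambda$ does not depend on $x$. It states that the laws of the $Z_{ij}^N$ converge to the solution of
\begin{equation}\label{eq:vlasov}
\partial_t\mu_t^e+\divop_z\big(F_\Lambda[\mu_t](e,z)\,\mu_t^e\big)=0,\qquad t\in[0,T],\ e\in I^2,
\end{equation}
where the force, whose dependence on $t$ through $\phi$ is left implicit, is
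\begin{equation}\label{eq:force}
F_\Lambda[\mu](e,z):=\begin{pmatrix}
\displaystyle\int_I\int_{\cZ}\tilde w\,\phi(t,x,\tilde y)\,\mu^{\xi,\tilde\zeta}(d\tilde z)\,d\tilde\zeta\\[3mm]
\displaystyle\int_I\int_{\cZ}\tilde w\,\phi(t,y,\tilde y)\,\mu^{\zeta,\tilde\zeta}(d\tilde z)\,d\tilde\zeta\\[3mm]
\displaystyle\int_{I^2}\int_{\cZ}\Lambda(e,z,\tilde z)\,\mu^{\tilde e}(d\tilde z)\,d\tilde e
\end{pmatrix}.
\end{equation}

The proof in \cite{Ayi} follows the two-stage scheme of \cite{JPS}. For each $N$, one first solves a nonlinear system of McKean type and shows that it is close to \eqref{eq:particles}. One then derives a Vlasov-type equation for its laws, and concludes by a stability theorem with respect to both the initial datum and $\Lambda$. The same scheme has since been used for other weight dynamics by Cabrera-Nyst and Poyato \cite{CP} and by Ryszewska \cite{Ryszewska}. We know of no other proof of Ayi's theorem.

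In this paper, we show that a single stage is enough. Let $\Phi_t(e,\cdot)$ be the characteristic flow of the limit solution. We compare
\[
Z_{ij}^N(t)\qquad\text{with}\qquad\Phi_t\big(e,Z_{ij}^N(0)\big)\qquad\text{for every }e\in I_i^N\times I_j^N,
\]
and average the difference over $e$. The second quantity is a deterministic function of three initial variables, so there is no auxiliary nonlinear problem to solve, and its independence properties can be read off directly. Its law is not $\mu_t^e$, but the discrepancy is controlled by the initial one because $\Phi_t(e,\cdot)$ is Lipschitz. This observation takes the place of the stability theorem. Since all the labels of a cell are used, no regularity in $e$ is required.

Comparing particles directly with limit trajectories is a classical idea. It is the coupling of Sznitman \cite{Sznitman}, and it appears with the characteristic flow in Lazarovici and Pickl \cite{LP}. It was used on static graphons by Bayraktar, Chakraborty and Wu \cite{BCW}, and for adaptive weights by Fournier and Zhou \cite{FZ}, whose system is exchangeable and has no edge--edge interaction. We also borrow the step functions of Medvedev \cite{Medvedev} and the fixed point on characteristics presented in \cite{Golse}. The independence of edges with no common vertex is the dissociatedness of \cite{Zhou,FZ}, and the role of the assumption on $x$ was identified in \cite{Ayi}. Our contribution is to combine these ideas so that they give the whole of Ayi's theorem at once.

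Section \ref{sec:model} contains the assumptions and the statements. In Section \ref{sec:wp} we construct the limit solution and its flow, so that no result of \cite{Ayi} is needed. The variance computation is in Section \ref{sec:indep} and the Gronwall estimate in Section \ref{sec:mfl}. Section \ref{sec:link} deduces the deterministic theorem.

\section{Presentation of the model and main results}\label{sec:model}

\subsection{Setting}

We fix $T>0$, use the Euclidean norm on $\R^d$, and set $|z|:=|x|+|y|+|w|$ on $\cZ$.

\begin{hyp}\label{hyp:phi}
The function $\phi:[0,T]\times\R^d\times\R^d\to\R^d$ is continuous, and
\[
|\phi(t,x,y)|\le M_\phi,\qquad|\phi(t,x,y)-\phi(t,x',y')|\le L_\phi\big(|x-x'|+|y-y'|\big).
\]
\end{hyp}

\begin{hyp}\label{hyp:lambda}
The function $\Lambda:I^2\times\cZ\times\cZ\to\R$ is Borel and, for a.e.\ $e$,
\[
|\Lambda(e,z,\tilde z)|\le C_\Lambda(1+|w|),\qquad|\Lambda(e,z,\tilde z)-\Lambda(e,z',\tilde z')|\le L_\Lambda\big(|z-z'|+|\tilde z-\tilde z'|\big).
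\]
\end{hyp}

Setting $\Lambda=0$ on a null set of labels, we may assume these bounds for every $e$. The function $\Lambda_N$ equal to $\Lambda_{ij}$ for $e\in I_i^N\times I_j^N$ satisfies them too.

\begin{hyp}\label{hyp:init}
For each $N$, the initial data $\{X_i^{N,0},W_{ij}^{N,0}:1\le i,j\le N\}$ are independent. There is a constant $R_0$ such that $|W_{ij}^{N,0}|\le R_0$ almost surely for all $N,i,j$.
\end{hyp}

\begin{hyp}\label{hyp:closure}
Either $\Lambda(e,z,\tilde z)$ does not depend on the component $x$ of $z$, or the $X_i^{N,0}$ are deterministic.
\end{hyp}

\begin{rem}\label{rem:variants}
One may let the second sum in \eqref{eq:particles} run over all $k,l$, as in the deterministic part of \cite{Ayi}. One may also let the $W_{ii}^N$ evolve like the other weights. Our statements and proofs cover these variants, which only remove terms from the remainder in \eqref{eq:step}.
\end{rem}

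\subsection{Functional spaces}

A \emph{fibered measure} is a probability measure $\mu$ on $I^2\times\cZ$ whose marginal on $I^2$ is the Lebesgue measure. We write it as $\mu^e(dz)\,de$, where $(\mu^e)$ is a Borel family of probability measures on $\cZ$. With $\|\varphi\|_{\rm BL}:=\max(\|\varphi\|_\infty,\Lip\varphi)$, we set
\[
\dbl(\rho,\rho'):=\sup_{\|\varphi\|_{\rm BL}\le1}\int_\cZ\varphi\,d(\rho-\rho'),\qquad d_1(\mu,\nu):=\int_{I^2}\dbl(\mu^e,\nu^e)\,de.
\]
For a Borel map $U:I^2\times\cZ\to\cZ$, we denote by $U\#\mu$ the fibered measure with fibers $U(e,\cdot)\#\mu^e$. For a Borel map $Z:I^2\to\cZ$, we denote by $\delta_Z$ the one with fibers $\delta_{Z(e)}$. If $Z$ is random, $\E\delta_Z$ has fibers $\law(Z(e))$. Since the test functions are $1$-Lipschitz,
\begin{equation}\label{eq:coupling}
d_1(U\#\mu,V\#\mu)\le\|U-V\|_{L^1(\mu)},\qquad d_1(\E\delta_Z,\E\delta_{Z'})\le\E\,d_1(\delta_Z,\delta_{Z'})\le\E\int_{I^2}|Z-Z'|\,de.
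\end{equation}

\begin{definition}\label{def:sol}
A solution of \eqref{eq:vlasov} issued at $\mu_0$ is a $d_1$-continuous curve $(\mu_t)_{t\in[0,T]}$ of fibered measures starting at $\mu_0$, such that $\int_0^T\!\int|w|\,d\mu_t\,dt<\infty$ and
\begin{equation}\label{eq:weak}
\int_0^T\!\!\int\big(\partial_t\psi+F_\Lambda[\mu_t]\cdot\nabla_z\psi\big)\,d\mu_t\,dt=-\int\psi(0,\cdot)\,d\mu_0\qquad\text{for all }\psi\in C_c^1([0,T)\times I^2\times\cZ).
\end{equation}
\end{definition}

This is the notion of distributional solution of \cite{Ayi}. The moment condition gives a meaning to the force and is left implicit there; the solutions of \cite{Ayi} have bounded support and therefore satisfy it.

\subsection{Statement of the results}

We encode the particle system by
\[
Z_t^N(e):=Z_{ij}^N(t)\quad\text{for }e\in I_i^N\times I_j^N,\qquad\mu_t^N:=\delta_{Z_t^N}.
\]

\begin{theorem}[Mean-field limit]\label{theo:main}
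Assume Hypotheses \ref{hyp:phi}--\ref{hyp:closure}. Let $\mu_0$ be a compactly supported fibered measure, and enlarge $R_0$ if necessary so that $|w|\le R_0$ on its support. Let $\mu$ be the unique solution of \eqref{eq:vlasov} issued at $\mu_0$, and set
\[
\eps_N:=d_1(\E\mu_0^N,\mu_0),\qquad\eta_N:=\int_0^T\!\!\iint|\Lambda_N-\Lambda|(e,z,\tilde z)\,\mu_t(de,dz)\,\mu_t(d\tilde e,d\tilde z)\,dt.
\]
Then $\eta_N\to0$ and
\begin{equation}\label{eq:main}
\sup_{t\in[0,T]}d_1(\E\mu_t^N,\mu_t)\le C\Big(\eps_N+\frac1{\sqrt N}+\eta_N\Big),
\end{equation}
where $C$ depends only on $T,R_0,M_\phi,L_\phi,C_\Lambda,L_\Lambda$. In particular, if $\eps_N\to0$, then
\[
\lim_{N\to\infty}\ \sup_{t\in[0,T]}d_1(\E\mu_t^N,\mu_t)=0.
\]
\end{theorem}

\begin{rem}
The first alternative of Hypothesis \ref{hyp:closure} gives \cite[Theorem 7]{Ayi}, in which our $\E\mu_0^N$ is denoted by $\mu_0^N$. Three further assumptions made there are not needed: $\phi(0)=0$, $\E|X_i^{N,0}|<\infty$, and the vanishing of $\Lambda$ when two of its arguments coincide.
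\end{rem}

The second alternative leads to \cite[Theorem 8]{Ayi}, which concerns the graph limit equation
\begin{equation}\label{eq:GL}
\left\{\begin{aligned}
\partial_tx(t,\xi)&=\int_Iw(t,\xi,\zeta)\,\phi(t,x(t,\xi),x(t,\zeta))\,d\zeta,\\
\partial_tw(t,e)&=\int_{I^2}\Lambda\big(e,\tilde Z_t(e),\tilde Z_t(\tilde e)\big)\,d\tilde e,
\end{aligned}\right.
\end{equation}
where $\tilde Z_t(\xi,\zeta):=(x(t,\xi),x(t,\zeta),w(t,\xi,\zeta))$.

\begin{theorem}[Deterministic data]\label{theo:det}
Assume Hypotheses \ref{hyp:phi} and \ref{hyp:lambda}. Let $(x,w)\in C([0,T];L^\infty(I;\R^d)\times L^\infty(I^2))$ solve \eqref{eq:GL} with initial data $(x_0,w_0)$. Start the particle system from the averages of $x_0$ over the $I_i^N$ and of $w_0$ over the $I_i^N\times I_j^N$. Then $\tilde\mu_t:=\delta_{\tilde Z_t}$ solves \eqref{eq:vlasov}, and $\sup_{t\in[0,T]}d_1(\mu_t^N,\tilde\mu_t)\to0$. In particular, $\mu_t^N$ converges weakly to $\tilde\mu_t$ for every $t$.
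\end{theorem}

\section{Well-posedness of the Vlasov-type equation}\label{sec:wp}

\subsection{Estimates on the force}

Let $R(t):=(1+R_0)\exp(C_\Lambda t)-1$, so that $R(t)=R_0+\int_0^tC_\Lambda(1+R(s))\,ds$. For an absolutely continuous function $w$, Gronwall's lemma gives
\begin{equation}\label{eq:weights}
|w(0)|\le R_0\ \text{ and }\ |\dot w|\le C_\Lambda(1+|w|)\quad\Longrightarrow\quad|w(t)|\le R(t).
\end{equation}
This applies to the weights in \eqref{eq:particles}. That system is locally Lipschitz and its velocities remain bounded, so it has a unique solution on $[0,T]$, which depends continuously on the initial data. The $Z_{ij}^N$ stay in the slab
\[
S:=\R^d\times\R^d\times[-R(T),R(T)].
\]
We set $K:=(1+R(T))(M_\phi+L_\phi+C_\Lambda)+L_\Lambda$ and $L:=3K$.

\begin{lemma}\label{lem:force}
Let $F$ be $F_\Lambda$ or $F_{\Lambda_N}$, and let $\mu,\nu$ be fibered measures whose fibers are carried by $S$. At any time $t$, the map $F[\mu](e,\cdot)$ is $L$-Lipschitz on $\cZ$ and bounded by $L$ on $S$, and
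\begin{equation}\label{eq:lipmeasure}
\int_{I^2}\sup_{z\in S}\big|F[\mu](e,z)-F[\nu](e,z)\big|\,de\le L\,d_1(\mu,\nu).
\end{equation}
\end{lemma}

\begin{proof}
For $\tilde z\in S$, each of the three integrands in \eqref{eq:force} is $K$-Lipschitz in $z\in\cZ$, and is bounded by $K$ when $z\in S$. This gives the first two claims.

For $z\in S$, each integrand is also $K$-Lipschitz in $\tilde z\in S$. Truncating $\tilde w$ at $\pm R(T)$ extends it to $\cZ$ with the same bounds. Taking scalar products with unit vectors, we see that the three components of $F[\mu](e,z)-F[\nu](e,z)$ are bounded respectively by
\[
K\int_I\dbl(\mu^{\xi,\tilde\zeta},\nu^{\xi,\tilde\zeta})\,d\tilde\zeta,\qquad K\int_I\dbl(\mu^{\zeta,\tilde\zeta},\nu^{\zeta,\tilde\zeta})\,d\tilde\zeta,\qquad K\,d_1(\mu,\nu).
\]
Each of these has integral $K\,d_1(\mu,\nu)$ over $I^2$.
\end{proof}

\subsection{The solution and its characteristics}

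\begin{theorem}\label{theo:wp}
Assume Hypotheses \ref{hyp:phi} and \ref{hyp:lambda}, and let $\mu_0$ be as in Theorem \ref{theo:main}. Then \eqref{eq:vlasov} has a unique solution issued at $\mu_0$. It is given by $\mu_t=\Phi_t\#\mu_0$, where the Borel map $\Phi$ is the flow
\begin{equation}\label{eq:flow}
\Phi_t(e,z)=z+\int_0^tF_\Lambda[\mu_s]\big(e,\Phi_s(e,z)\big)\,ds,\qquad(e,z)\in I^2\times\cZ.
\end{equation}
Moreover, $\Phi_t(e,\cdot)$ is $\exp(LT)$-Lipschitz on $\cZ$ and maps $\{|w|\le R_0\}$ into $S$.
\end{theorem}

For uniqueness only, we use the representation formula for the linear continuity equation \cite[Lemma 8.1.2 and Proposition 8.1.8]{AGS}, in the following form. Let $(\rho_t)$ be a Borel family of probability measures on $\R^n$ solving $\partial_t\rho+\divop(v\rho)=0$ weakly with initial datum $\rho_0$, for a Borel field $v$ such that
\begin{equation}\label{eq:AGS}
\int_0^T\Big(|v_t(0)|+\Lip v_t+\int|v_t|\,d\rho_t\Big)\,dt<\infty.
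\end{equation}
Then, for a.e.\ $t$, $\rho_t$ is the image of $\rho_0$ under the flow of $v$.

\begin{proof}[Proof of Theorem \ref{theo:wp}]
\emph{Existence.} Let $\mathcal K$ be the set of $U\in C([0,T];L^1(\mu_0;\cZ))$ such that, for every $t$, the last component of $U_t$ is bounded by $R(t)$ in absolute value. It is closed and contains the constant curve $U_t(e,z)=z$. Define
\[
\Gamma(U)_t(e,z):=z+\int_0^tF_\Lambda[U_s\#\mu_0]\big(e,U_s(e,z)\big)\,ds.
\]
The bound on $\Lambda$ and the integral equation for $R$ show that $\Gamma$ maps $\mathcal K$ into itself. By Lemma \ref{lem:force} and \eqref{eq:coupling},
\[
\|\Gamma(U)_t-\Gamma(V)_t\|_{L^1(\mu_0)}\le2L\int_0^t\|U_s-V_s\|_{L^1(\mu_0)}\,ds.
\]
Hence $\Gamma$ is a contraction for the norm $\sup_t\exp(-4Lt)\|U_t\|_{L^1(\mu_0)}$. Let $U$ be a jointly Borel, $S$-valued version of its fixed point, and set $\mu_t:=U_t\#\mu_0$. This curve is $d_1$-continuous by \eqref{eq:coupling}.

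The field $F_\Lambda[\mu_t]$ is Borel, $L$-Lipschitz in $z$ and bounded at $z=0$. Thus \eqref{eq:flow} defines a Borel flow $\Phi$, which is $\exp(LT)$-Lipschitz in $z$ and maps $\{|w|\le R_0\}$ into $S$ by \eqref{eq:weights}. By Fubini's theorem, for $\mu_0$-a.e.\ $(e,z)$, the curve $t\mapsto\Gamma(U)_t(e,z)$ agrees with $U_t(e,z)$ for a.e.\ $t$, and therefore solves \eqref{eq:flow}. It follows that $\mu_t=\Phi_t\#\mu_0$ for every $t$. Integrating $\frac d{dt}\psi(t,e,\Phi_t(e,z))$ against $dt\,d\mu_0$ gives \eqref{eq:weak}.

\emph{Uniqueness.} Let $\nu$ be any solution issued at $\mu_0$, with jointly Borel fibers $\nu_t^e$. Set $v_t:=F_\Lambda[\nu_t]$ and $m_t(\xi):=\int_I\int|w|\,d\nu_t^{\xi,\zeta}\,d\zeta$. Then
\[
|v_t(e,z)|\le M_\phi\big(m_t(\xi)+m_t(\zeta)\big)+C_\Lambda(1+|w|),\qquad\Lip v_t(e,\cdot)\le L_\phi\big(m_t(\xi)+m_t(\zeta)\big)+L_\Lambda.
\]
By the moment condition, $v(e,\cdot)$ and $\nu^e$ satisfy \eqref{eq:AGS} for a.e.\ $e$. Taking $\psi=\chi(e)\varphi(t,z)$ in \eqref{eq:weak}, with $\varphi$ in a countable dense set, shows that for a.e.\ $e$ they solve the continuity equation with datum $\mu_0^e$. Hence $\nu_t=\Psi_t\#\mu_0$ for a.e.\ $t$, where $\Psi$ is the flow of $v$. By \eqref{eq:weights} and Lemma \ref{lem:force}, $\Psi$ belongs to $\mathcal K$, and it is a fixed point of $\Gamma$. So $\Psi=U$, and $\nu=\mu$ by continuity in time.
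\end{proof}

\section{Propagation of independence}\label{sec:indep}

In this section and the next, we work under the assumptions of Theorem \ref{theo:main}. We transport the initial data of the particles by the limit flow:
\[
\bar Z_t^N(e):=\Phi_t\big(e,Z_0^N(e)\big)\in S,\qquad\bar\mu_t^N:=\delta_{\bar Z_t^N}.
\]
Then $\E\bar\mu_t^N=\Phi_t\#\E\mu_0^N$, while $\mu_t=\Phi_t\#\mu_0$. Composition with $\Phi_t(e,\cdot)$ multiplies the norm $\|\cdot\|_{\rm BL}$ by at most $\exp(LT)$, so
\begin{equation}\label{eq:bias}
d_1(\E\bar\mu_t^N,\mu_t)\le\exp(LT)\,\eps_N.
\end{equation}
The next lemma is the only place where independence and Hypothesis \ref{hyp:closure} are used.

\begin{lemma}\label{lem:lln}
For every $t\in[0,T]$,
\[
\E\int_{I^2}\Big|\big(F_{\Lambda_N}[\bar\mu_t^N]-F_{\Lambda_N}[\E\bar\mu_t^N]\big)\big(e,\bar Z_t^N(e)\big)\Big|\,de\le\frac{5L}{\sqrt N}.
\]
\end{lemma}

\begin{proof}
The first two components of $F_\Lambda[\mu_t](e,z)$ have the form $f_t(\xi,x)$ and $f_t(\zeta,y)$, with the same function $f_t$. Hence we can write
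\[
\bar Z_t^N(\xi,\zeta)=\big(\bar X(\xi),\bar X(\zeta),\bar W(\xi,\zeta)\big),
\]
where, for $(\xi,\zeta)\in I_i^N\times I_j^N$,
\begin{equation}\label{eq:dependence}
\bar X(\xi)\text{ is a function of }X_i^{N,0},\qquad\bar W(\xi,\zeta)\text{ is a function of }(X_j^{N,0},W_{ij}^{N,0}).
\end{equation}
The second assertion comes from Hypothesis \ref{hyp:closure}: either $\bar X(\xi)$ does not enter the equation for $\bar W(\xi,\zeta)$, or it is deterministic.

Fix $e=(\xi,\zeta)$. Each of the three components to be estimated has the form
\[
\int_JH_a\,da,\qquad H_a:=h(V,Y_a)-\int h(V,\cdot)\,d\law(Y_a),
\]
with $J=I$ or $I^2$, random vectors $V,Y_a$ specified below, and $|h|\le K$ on their ranges. If $V,Y_a,Y_b$ are independent, then integrating first in $Y_a$ gives $\E[H_a\cdot H_b]=0$. So, if this independence holds for all $(a,b)\in J^2$ outside a set of measure at most $\theta$,
\begin{equation}\label{eq:variance}
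\Big(\E\Big|\int_JH_a\,da\Big|\Big)^2\le\iint_{J^2}\E[H_a\cdot H_b]\,da\,db\le4K^2\theta.
\end{equation}

For the first component, $J=I$, $V=\bar X(\xi)$, $Y_a=(\bar X(a),\bar W(\xi,a))$ and $h(x,(y,w))=w\,\phi(t,x,y)$. By \eqref{eq:dependence}, independence holds when $\xi,a,b$ lie in three different intervals $I_k^N$. Each of the three possible coincidences has measure $1/N$, so we may take $\theta=3/N$. The second component is the same, with $\zeta$ in place of $\xi$.

For the third component, $J=I^2$, $V=\bar Z_t^N(e)$, $Y_a=\bar Z_t^N(a)$ and $h=\Lambda_N(e,\cdot,\cdot)$. Independence holds when no two of the edges whose cells contain $e,a,b$ share a vertex. There are three pairs of edges and four possible coincidences for each pair, so we may take $\theta=12/N$.

The three bounds given by \eqref{eq:variance} add up to $2K(2\sqrt3+\sqrt{12})/\sqrt N\le5L/\sqrt N$, uniformly in $e$.
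\end{proof}

\section{Mean-field limit}\label{sec:mfl}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Writing the sums in \eqref{eq:particles} as integrals of step functions, we get
\begin{equation}\label{eq:step}
\partial_tZ_t^N(e)=F_{\Lambda_N}[\mu_t^N]\big(e,Z_t^N(e)\big)+r_t^N(e),\qquad\int_{I^2}|r_t^N|\,de\le\frac LN.
\end{equation}
Indeed, the first two components of $r_t^N$ vanish. Off the diagonal cells, the third consists of the fewer than $2N$ omitted terms with $k=i$ or $l=i$, each bounded by $K/N^2$. On the diagonal cells, whose total area is $1/N$, it is bounded by $K$.

For a random function $A$ on $I^2$, let $\|A\|:=\E\int_{I^2}|A|\,de$, and set $D(t):=\|Z_t^N-\bar Z_t^N\|$. We have $D(0)=0$, and $D$ is bounded because all velocities are. By \eqref{eq:flow} and \eqref{eq:step},
\[
\partial_t(Z_t^N-\bar Z_t^N)=r_t^N+A_1+A_2+A_3+A_4,
\]
where
\begin{align*}
A_1&:=F_{\Lambda_N}[\mu_t^N](e,Z_t^N)-F_{\Lambda_N}[\bar\mu_t^N](e,\bar Z_t^N),\\
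A_2&:=\big(F_{\Lambda_N}[\bar\mu_t^N]-F_{\Lambda_N}[\E\bar\mu_t^N]\big)(e,\bar Z_t^N),\\
A_3&:=\big(F_{\Lambda_N}[\E\bar\mu_t^N]-F_{\Lambda_N}[\mu_t]\big)(e,\bar Z_t^N),\\
A_4&:=\big(F_{\Lambda_N}[\mu_t]-F_\Lambda[\mu_t]\big)(e,\bar Z_t^N).
\end{align*}
We estimate $A_1$ by Lemma \ref{lem:force} and \eqref{eq:coupling}, $A_2$ by Lemma \ref{lem:lln}, and $A_3$ by \eqref{eq:lipmeasure} and \eqref{eq:bias}:
\[
\|A_1\|\le2L\,D(t),\qquad\|A_2\|\le\frac{5L}{\sqrt N},\qquad\|A_3\|\le L\exp(LT)\,\eps_N.
\]
The deterministic function $g_t:=|F_{\Lambda_N}[\mu_t]-F_\Lambda[\mu_t]|$ is bounded by $2L$ and $2L$-Lipschitz in $z\in S$. Extending it to $\cZ$ by truncation as before, we obtain from \eqref{eq:bias}
\[
\|A_4\|=\int g_t\,d(\E\bar\mu_t^N)\le\int g_t\,d\mu_t+2L\exp(LT)\,\eps_N.
\]
Moreover, $\int_0^T\!\int g_t\,d\mu_t\,dt\le\eta_N$ by \eqref{eq:force}. Altogether,
\[
D(t)\le2L\int_0^tD(s)\,ds+B_N,\qquad B_N:=\frac{6LT}{\sqrt N}+3LT\exp(LT)\,\eps_N+\eta_N,
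\]
and Gronwall's lemma gives $D(t)\le\exp(2LT)B_N$. By \eqref{eq:coupling} and \eqref{eq:bias},
\[
d_1(\E\mu_t^N,\mu_t)\le d_1(\E\mu_t^N,\E\bar\mu_t^N)+d_1(\E\bar\mu_t^N,\mu_t)\le\exp(2LT)B_N+\exp(LT)\,\eps_N,
\]
which is \eqref{eq:main}.

It remains to check that $\eta_N\to0$. By Lebesgue's differentiation theorem, for $e$ outside a null set, $\Lambda_N(e,z,\tilde z)\to\Lambda(e,z,\tilde z)$ for all $(z,\tilde z)$ with rational coordinates. These functions have a common Lipschitz constant, so for the same $e$ the convergence holds for all $(z,\tilde z)$. Since the marginal of $\mu_t$ on $I^2$ is the Lebesgue measure and $|\Lambda_N-\Lambda|\le2K$ for $z\in S$, dominated convergence applies.
\end{proof}

\begin{rem}
If $\Lambda$ is Lipschitz in $e$, uniformly on $S\times S$, then $\eta_N=O(1/N)$ and the error in \eqref{eq:main} is $O(\eps_N+N^{-1/2})$.
\end{rem}

\begin{rem}
Hypothesis \ref{hyp:closure} cannot be dropped from Theorem \ref{theo:main}. Take $d=1$, $\phi=1$, $\Lambda=\max(-1,\min(x,1))$ and $W_{ij}^{N,0}=0$, and let the $X_i^{N,0}$ be independent uniform signs. Then \eqref{eq:particles} gives
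\[
X_i^N(t)=X_i^{N,0}\Big(1+\Big(1-\frac1N\Big)^3\frac{t^2}2\Big).
\]
On the other hand, if $\sigma,\sigma'$ are independent uniform signs, then $\mu_t^e:=\law(\sigma,\sigma',\sigma t)$ solves \eqref{eq:vlasov}, because the mean weight vanishes. We have $\eps_N\le2/N$, but for $t>0$ the $x$-marginal of $\E\mu_t^N$ does not converge to that of $\mu_t$. For path-dependent limits in which the weights respond to both endpoints, see \cite{Zhou,CP,FZ}.
\end{rem}

\section{Link with the continuum limit}\label{sec:link}

\begin{proof}[Proof of Theorem \ref{theo:det}]
System \eqref{eq:GL} reads $\partial_t\tilde Z_t(e)=F_\Lambda[\tilde\mu_t](e,\tilde Z_t(e))$. Integrating $\frac d{dt}\psi(t,e,\tilde Z_t(e))$ over $[0,T]\times I^2$ gives \eqref{eq:weak}. The curve $\tilde\mu$ has bounded support and is $d_1$-continuous by \eqref{eq:coupling}, so it is the solution of \eqref{eq:vlasov} issued at $\tilde\mu_0$.

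The initial data are deterministic, so Hypotheses \ref{hyp:init} and \ref{hyp:closure} hold with $R_0=\|w_0\|_\infty$, and $\E\mu_t^N=\mu_t^N$. Cell averages converge in $L^1$, and setting the diagonal weights to zero costs at most $R_0/N$. Therefore $\eps_N\le\int_{I^2}|Z_0^N-\tilde Z_0|\,de\to0$, and Theorem \ref{theo:main} gives $\sup_td_1(\mu_t^N,\tilde\mu_t)\to0$, for \eqref{eq:particles} as well as for the variants of Remark \ref{rem:variants}. Finally, for every bounded Lipschitz function $\varphi$ on $I^2\times\cZ$,
\[
\Big|\int\varphi\,d(\mu_t^N-\tilde\mu_t)\Big|\le\sup_{e\in I^2}\|\varphi(e,\cdot)\|_{\rm BL}\ d_1(\mu_t^N,\tilde\mu_t)\longrightarrow0.\qedhere
\]
\end{proof}

\end{document}
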